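\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[textheight=220mm,textwidth=150mm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}

\def\Br{{\rm Br}}
\def\Pic{{\rm Pic}}
\def\NS{{\rm NS}}
\def\Alb{{\rm Alb}}
\def\End{{\rm End}}
\def\Hom{{\rm Hom}}
\def\Gal{{\rm Gal}}
\def\Mat{{\rm Mat}}
\def\GL{{\rm GL}}
\def\ind{{\rm ind}}
\def\per{{\rm per}}
\def\ch{{\rm ch}}
\def\td{{\rm td}}
\def\cl{{\rm cl}}
\def\HH{{\rm H}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\G{{\mathbb G}}
\def\cO{{\mathcal O}}
\def\cL{{\mathcal L}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cE{{\mathcal E}}
\def\ov{\overline}
\def\lra{\longrightarrow}
\def\Ga{\Gamma}

\title{Tensor powers of a division algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
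\begin{document}
\maketitle

\begin{abstract}
Let $D$ be a central division algebra over a function field $K$ whose field of constants $k$ is
algebraically closed of characteristic zero. We ask how the index of the $n$-th tensor power of $D$
over $k$ depends on $n$. For every $m\geq 2$ we construct a division algebra of degree $m$,
over the function field of a surface, all of whose tensor powers have index $m$.
We also prove that for a fixed $K$ the index grows exponentially for all but finitely many $D$.
\end{abstract}

\section{Introduction}

The tensor product of two field extensions of an algebraically closed field $k$ is an integral domain.
This is the algebraic reason why a product of irreducible varieties over $k$ is irreducible.
L.~Rowen and D.~Saltman considered the same assertion for division algebras of finite dimension over
centres containing $k$, see \cite[Question 0.1]{RS13}. They found a pair of such algebras
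whose tensor product over $k$ has zero divisors.

One would like to know how much can be lost when the operation is repeated.
Let $K$ be a finitely generated extension of $k$, and let $K_n$ be the field of fractions of
$K\otimes_k\dots\otimes_kK$, with $n$ factors. Let $D$ be a central division $K$-algebra of
degree $m$ with class $\alpha\in\Br(K)$. Inverting the non-zero central elements of
$D^{\otimes n}=D\otimes_k\dots\otimes_kD$ gives a central simple $K_n$-algebra of degree $m^n$.
We write $i_n(\alpha)$ for its index. Then
$$m\leq i_n(\alpha)\leq m^n,$$
and $D^{\otimes n}$ is a domain exactly when $i_n(\alpha)=m^n$.
The $n$ factors are defined over algebraically independent fields, so one expects each new factor to
contribute to the index. Does $i_n(\alpha)$ always tend to infinity when $m\geq 2$? If not, in which
degrees can it remain bounded, and how often does this happen?

We have not seen these questions in print, and we know of only one result that bears on them.
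Let $A$ be a complex abelian variety with group law $\mu$, and suppose that $\alpha\in\Br(A)$ satisfies
$\mu^*\alpha=\pi_1^*\alpha+\pi_2^*\alpha$. Then the class of $D^{\otimes n}$ is the pullback of $\alpha$
under the sum map $A^n\to A$, so $i_n(\alpha)$ does not depend on $n$.
Such classes form the invariant Brauer group of $A$. Orr, Skorobogatov, Valloni and Zarhin showed that
this group is killed by $2$, and that it is non-zero for certain abelian surfaces of CM type
\cite[Thms.~1.1, 1.2]{OSVZ22}. They do not discuss indices, but since period equals index on a
surface \cite{dJ04}, their work gives a quaternion algebra with $i_n=2$ for all $n$.
It also shows that a group law cannot produce an example of period greater than $2$.

We show that the lower bound $i_n(\alpha)\geq m$ is attained, for all $n$ at once, in every degree $m$,
and that over any given field such behaviour is confined to finitely many algebras.
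From now on $k$ is an algebraically closed field of characteristic zero.
We begin with the general bound, in which $\per$ denotes the order of a Brauer class.

\begin{theo}\label{a}
Let $X$ be a smooth projective variety over $k$ with function field $K$. There is an integer $c\geq 1$
such that the following statements hold for all $\alpha\in\Br(K)$ and all $n\geq 1$.

{\rm (i)} If $\alpha$ has a residue of order $e$ along a prime divisor of $X$,
then $e^n$ divides $i_n(\alpha)$.

{\rm (ii)} If $\alpha\in\Br(X)$, then $\per(c\alpha)^{\lceil n/2\rceil}$ divides $i_n(\alpha)$.

\noindent In particular, $i_n(\alpha)\geq 2^{n/2}$ unless $\alpha$ lies in the finite group $\Br(X)[c]$.
\end{theo}

Statement (i) is Proposition \ref{ram}. It is a routine consequence of valuation theory;
compare the use of ramification in \cite{RS13}. Statement (ii) is established in Section \ref{unram}.
Hodge classes were used to bound indices from below by Kresch \cite{Kre03} and Hotchkiss \cite{Hot22},
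and monodromy was used for this purpose by Gabber \cite[Appendice]{CT02}.
We combine the integrality constraint of \cite{Hot22} with its translates under the Mumford--Tate group.

Our main result says that the exceptions allowed by Theorem \ref{a} occur in every degree.

\begin{theo}\label{b}
For every $m\geq 2$ there exist a smooth projective surface $X$ over $k$ and a class $\alpha\in\Br(X)$
of order $m$, represented by a division algebra $D$ of degree $m$ over $k(X)$, with the following properties.

{\rm (i)} We have $i_n(\alpha)=m$ for all $n\geq 1$. Thus the ring of central fractions of
$D^{\otimes n}$ is $\Mat_{m^{n-1}}(D_n)$, where $D_n$ is a division algebra of degree $m$.

{\rm (ii)} For any field $F\supset k$, every element of the subgroup of $\Br(F)$ generated by the values
$\alpha(x)$, $x\in X(F)$, has index dividing $m$.
\end{theo}

By Tsen's theorem the surface cannot be replaced by a curve, and by Theorem \ref{a}\,(i) it cannot be rational.

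The proof occupies Section \ref{bounded}. We take a curve $C$ of genus $g$ whose Jacobian has endomorphism
ring $\Z$, and consider a moduli space of sheaves on $C\times C$ which, viewed as correspondences,
act on $\HH^1(C)$ as the identity. The Brauer class is the obstruction to the existence of a universal sheaf.
The trace of a composition of $n$ such correspondences is a twisted complex on the $n$-th power of the moduli
space. The part of it coming from $\HH^1(C)$ has rank $-2g$ for every $n$, and this bounds the index.
On the other hand, every algebraic endomorphism of $\HH^1(C)$ has trace divisible by $2g$,
and this forces the obstruction to have order exactly $2g$.

The classes for which the sequence $i_n$ is bounded form a subgroup $\Br_{\rm b}(K)$ of $\Br(K)$.

\begin{cor}\label{c}
The group $\Br_{\rm b}(K)$ is finite for every finitely generated extension $K$ of $k$.
Every finite abelian group embeds into $\Br_{\rm b}(K)$ for some $K$ of transcendence degree $2$.
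\end{cor}

We do not have a formula for $\Br_{\rm b}(K)$. Nor can we decide whether $i_n(\alpha)$ may tend to infinity
more slowly than any exponential function.

\section{Definitions}\label{defi}

A variety is an integral quasi-projective $k$-scheme. If $V$ is a smooth variety, then
$\Br(V)=\HH^2_{\rm \acute et}(V,\G_m)$ is the subgroup of $\Br(k(V))$ formed by the classes with zero
residue along every prime divisor of $V$, see \cite[Ch.~3]{CTS21}.
The index $\ind(\beta)$ of $\beta\in\Br(V)$ is the index of its image in $\Br(k(V))$.

Once a cocycle representing $\beta$ is chosen, one can speak of $\beta$-twisted sheaves on $V$,
see \cite[Ch.~1, 2]{Cal00}. Let $K_0(V,\beta)$ be the Grothendieck group of $\beta$-twisted
vector bundles. Since $V$ is smooth and quasi-projective, every twisted coherent sheaf has a finite
resolution by twisted vector bundles, so it has a class in $K_0(V,\beta)$.
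These groups have pullbacks and products $K_0(V,\beta)\times K_0(V,\beta')\to K_0(V,\beta+\beta')$.
A projective morphism $f\colon V'\to V$ of smooth varieties gives a direct image
$f_*\colon K_0(V',f^*\beta)\to K_0(V,\beta)$.

The following fact is standard, cf.\ \cite[\S 3.1]{Lie08}.

\begin{lem}\label{rank}
The ranks of the elements of $K_0(V,\beta)$ are precisely the multiples of $\ind(\beta)$.
For any field $F\supset k$ and any $x\in V(F)$, the index of $\beta(x)\in\Br(F)$ divides $\ind(\beta)$.
\end{lem}
{\em Proof.} Over a field, twisted sheaves correspond to modules over a central simple algebra,
and their ranks are the multiples of its index. A twisted sheaf on the generic point of $V$ extends to a
twisted coherent sheaf on $V$. This gives the first statement.
The second follows because pullback along $x$ preserves the rank. $\Box$

\medskip

Let $K=k(V)$, so that $K_n=k(V^n)$. For $\alpha\in\Br(K)$ we put
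$$\alpha^{\boxtimes n}=\pi_1^*\alpha+\dots+\pi_n^*\alpha\in\Br(K_n),\qquad
i_n(\alpha)=\ind(\alpha^{\boxtimes n}),$$
where $\pi_1,\dots,\pi_n$ are the projections $V^n\to V$. We also put $i_0(\alpha)=1$.

\begin{lem}\label{basic}
Let $\alpha,\beta\in\Br(K)$ and $a\in\Z$.

{\rm (i)} $i_n(\alpha)$ divides $i_{n+1}(\alpha)$.

{\rm (ii)} $i_n(a\alpha)$ divides $i_n(\alpha)$, and $i_n(\alpha+\beta)$ divides $i_n(\alpha)i_n(\beta)$.

{\rm (iii)} $\per(\alpha)$ and $i_n(\alpha)$ do not change when $k$ is replaced by an
algebraically closed extension.
\end{lem}
{\em Proof.} Shrink $V$ so that $\alpha\in\Br(V)$. The restriction of $\alpha^{\boxtimes(n+1)}$ to
$V^n\times\{x\}$, where $x\in V(k)$, is $\alpha^{\boxtimes n}$, so (i) follows from Lemma \ref{rank}.
Part (ii) holds for indices over any field. For (iii), a twisted sheaf over the larger field comes from
a twisted sheaf on $V^n\times T$ for some $k$-variety $T$. Its restriction to the fibre over a general
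point of $T(k)$ has the same rank. Hence indices do not change. Applying this to the multiples of $\alpha$,
we see that the period does not change either. $\Box$

\medskip

By (ii), the set
$$\Br_{\rm b}(K)=\{\alpha\in\Br(K)\,|\,\sup\nolimits_n i_n(\alpha)<\infty\}$$
is a subgroup of $\Br(K)$.

\section{Exponential growth of the index}\label{growth}

\subsection{Ramified classes}

We use the following classical formula, see \cite[Thm.~5.15]{JW90}.
Consider a complete discretely valued field with uniformiser $t$ and residue field $E$ of characteristic zero.
Let $\gamma\in\Br(E)$, and let $\chi\in\HH^1(E,\Q/\Z)$ be a character defining a cyclic extension $E'/E$.
Denote their unramified lifts by the same letters. Then
\begin{equation}\label{witt}
\ind\big(\gamma+(\chi,t)\big)=[E':E]\cdot\ind(\gamma_{E'}).
\end{equation}

\begin{prop}\label{ram}
Let $X$ be a smooth variety. If $\alpha\in\Br(k(X))$ has a residue of order $e$ along a prime divisor
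$W\subset X$, then $e^n$ divides $i_n(\alpha)$.
\end{prop}
{\em Proof.} It is enough to show that $e\cdot i_n(\alpha)$ divides $i_{n+1}(\alpha)$ for $n\geq 0$.
Over the completion of $k(X)$ along $W$ we have $\alpha=\alpha_0+(\chi,t)$, where $\alpha_0\in\Br(k(W))$
and $\chi$ defines a cyclic extension $k(W')/k(W)$ of degree $e$. We choose the variety $W'$ to be smooth
and such that $\alpha_0$ extends to it. Let $U\subset X$ be a dense open subset with $\alpha\in\Br(U)$.

Complete the function field of $X\times U^n$ along $W\times U^n$. The residue field is $E=k(W\times U^n)$.
Since $W'\times U^n$ is irreducible, $\chi$ defines the extension $E'=k(W'\times U^n)$ of $E$,
of degree $e$. Over the completion, $\alpha^{\boxtimes(n+1)}$ equals
$\gamma+(\chi,t)$ with $\gamma=\alpha_0+\alpha^{\boxtimes n}$. By (\ref{witt}),
$e\cdot\ind(\gamma_{E'})$ divides $i_{n+1}(\alpha)$. Finally, $\gamma\in\Br(W'\times U^n)$ restricts
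to $\alpha^{\boxtimes n}$ on $\{w\}\times U^n$ for $w\in W'(k)$. So $i_n(\alpha)$ divides
$\ind(\gamma_{E'})$ by Lemma \ref{rank}. $\Box$

\subsection{Unramified classes}\label{unram}

Let $X$ be a smooth projective variety over $\C$. Let $L$ be the quotient of $\HH^2(X,\Z(1))$ by its torsion
subgroup; this is a Hodge structure of weight $0$. Let $T$ be the quotient of $L$ by the sublattice
of Hodge classes. The exponential sequence gives an exact sequence
\begin{equation}\label{br}
0\lra T\otimes\Q/\Z\lra\Br(X)\lra\HH^3(X,\Z)_{\rm tors}\lra 0 .
\end{equation}
For $B\in L_\Q$ we denote by $\alpha_B$ the image of $B$ in $\Br(X)$.

We need the twisted Chern character of Huybrechts and Stellari \cite[Prop.~1.2]{HS05}.
It attaches to $\xi\in K_0(X,\alpha_B)$ a class $\ch^B(\xi)\in\HH^{\rm ev}(X,\Q)$ whose component
of degree $0$ is the rank of $\xi$. By construction, $\ch^B(\xi)$ is the Chern character of an element
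of the topological $K$-group of $X$. The class $e^{-B}\ch^B(\xi)$ is a sum of Hodge classes.

Let $G\subset\GL(L_\Q)$ be the Mumford--Tate group of $L_\Q$. It is a connected linear algebraic
group over $\Q$, and for each $j$ its invariants in $L_\Q^{\otimes j}$ are exactly the Hodge classes.
For a prime $p$ we write $L_p=L\otimes\Z_p$.

\begin{lem}\label{two}
Let $B\in L_\Q$, and let $g\in G(\Q_p)$ be such that $gL_p=L_p$. If the image of $gB-B$ in
$L\otimes\Q_p/\Z_p$ has order $p^s$, then $p^{s\lceil n/2\rceil}$ divides $i_n(\alpha_B)$.
\end{lem}
{\em Proof.} We can assume $s>0$. The class $\alpha_B^{\boxtimes n}$ is attached to
$B_n=\pi_1^*B+\dots+\pi_n^*B$. By Lemma \ref{rank} there is a
$\xi\in K_0(X^n,\alpha_B^{\boxtimes n})$ of rank $r=i_n(\alpha_B)$.
Put $M=\HH^0(X,\Q)\oplus L_\Q$, with $G$ acting trivially on the first summand. Let $h\in M^{\otimes n}$ be
the corresponding K\"unneth component of $e^{-B_n}\ch^{B_n}(\xi)$. It is a sum of Hodge classes,
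hence is $G$-invariant.

For $\sigma\in\Hom(L,\Z_p)$ define linear forms on $M\otimes\Q_p$ by
$$\varepsilon(a_0,a_2)=a_0,\qquad \lambda_\sigma(a_0,a_2)=\sigma(a_2)+a_0\,\sigma(B).$$
Then $\varepsilon^{\otimes n}(h)=r$. Let $R$ be the $\Z_p$-module spanned by $\varepsilon$ and all the
$\lambda_\sigma$. We claim that
\begin{equation}\label{int}
f(h)\in\Z_p\quad\text{for all}\quad f\in R^{\otimes n}.
\end{equation}
By linearity we can assume that $f$ is a tensor product of forms, each of which is $\varepsilon$ or is
$\lambda_\sigma$ with $\sigma$ given by a class in $\HH_2(X,\Z)$. Represent each such class by a map from
a closed oriented surface to $X$, and represent $\varepsilon$ by a point. Then $f(h)$ is the integral of
$\ch^{B_n}(\xi)$ over a product of closed oriented surfaces mapping to $X^n$. Such a product is stably
a wedge of spheres, so Chern characters of vector bundles on it are integral. This proves (\ref{int}).
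Since $h$ is $g$-invariant, (\ref{int}) also holds for $R'=\{f\circ g\,|\,f\in R\}$ in place of $R$.

Choose $\sigma\in\Hom(L,\Z_p)$ with $\sigma(gB-B)=p^{-s}$. Put
$x=\lambda_{\sigma\circ g}\in R$ and $y=-\lambda_\sigma\circ g\in R'$. Then
$$\varepsilon=p^s(x+y).$$
As $\varepsilon\in R\cap R'$, we get $p^sy\in R$ and $p^sx\in R'$. Now expand
$\varepsilon^{\otimes n}=p^{sn}(x+y)^{\otimes n}$. In each monomial one of the letters $x$, $y$ occurs
at most $\lfloor n/2\rfloor$ times. So this monomial, multiplied by $p^{s\lfloor n/2\rfloor}$, lies in
$R^{\otimes n}$ or in $(R')^{\otimes n}$. Therefore
$$\varepsilon^{\otimes n}\in p^{s\lceil n/2\rceil}\big(R^{\otimes n}+(R')^{\otimes n}\big).$$
Evaluating at $h$ gives $r\in p^{s\lceil n/2\rceil}\Z_p$. $\Box$

\medskip

\noindent{\em Proof of Theorem \ref{a}.} It remains to prove (ii). The variety $X$ is defined over
a countable algebraically closed subfield of $k$, which can be embedded into $\C$. In characteristic zero
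the Brauer group of a smooth projective variety is unchanged by an extension of algebraically closed fields.
So by Lemma \ref{basic}\,(iii) we can take $k=\C$.

For each prime $p$ the stabiliser of $L_p$ in $G(\Q_p)$ is open, hence Zariski dense in $G$. So it contains
elements $g_1,\dots,g_l$ whose common fixed vectors form the $\Q_p$-span of the Hodge classes. The homomorphism
$$\phi_p=(g_1-1,\dots,g_l-1)\colon\ T\otimes\Q_p/\Z_p\lra(L\otimes\Q_p/\Z_p)^l$$
then has a finite kernel, say of exponent $p^{c_p}$. We can arrange that $c_p=0$ for almost all $p$.
Indeed, $G(\Q)$ is also Zariski dense in $G$, so there are $g_1,\dots,g_l\in G(\Q)$ for which
$(g_1-1,\dots,g_l-1)$ is an injective map $T_\Q\to L_\Q^l$. For almost all $p$ these elements
stabilise $L_p$, and this map identifies $T\otimes\Z_p$ with a direct summand of $L_p^l$.

Put $c_0=\prod_pp^{c_p}$. Suppose that the $p$-primary part of $\alpha_B$ has order $p^t$. Its image under
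$\phi_p$ has order at least $p^{t-c_p}$, so the same is true of $g_jB-B$ for some $j$. By Lemma \ref{two},
applied to each $p$, the integer $\per(c_0\alpha_B)^{\lceil n/2\rceil}$ divides $i_n(\alpha_B)$.

Let $c_1$ be the order of $\HH^3(X,\Z)_{\rm tors}$. By (\ref{br}), for any $\alpha\in\Br(X)$ the class
$c_1\alpha$ is of the form $\alpha_B$, and $i_n(c_1\alpha)$ divides $i_n(\alpha)$.
Thus (ii) holds with $c=c_0c_1$. The group $\Br(X)[c]$ is finite by (\ref{br}). $\Box$

\section{Division algebras with tensor powers of bounded index}\label{bounded}

Let $C$ be a smooth projective curve of genus $g\geq 1$, and let $S=C\times C$.
Let $F_1$ and $F_2$ be fibres of the two projections, let $\Delta$ be the diagonal, and put
$$\delta=\Delta-F_1-F_2 .$$
The cohomology class of $\delta$ is the K\"unneth component of the diagonal in $\HH^1(C)\otimes\HH^1(C)$.
Thus $\delta$ is symmetric, and it is idempotent as a cohomological correspondence. We have
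$$\delta\cdot F_1=\delta\cdot F_2=0,\qquad \delta^2=-2g .$$

\subsection{Traces of correspondences}

\begin{prop}\label{trace}
Let $X$ be a smooth variety and let $\alpha\in\Br(X)$. Suppose that there is a class
$Z\in K_0(X\times S,\alpha)$ whose restriction $z\in K_0(S)$ to the fibre over some $x\in X(k)$ satisfies
$c_1(z)\in\delta+\Z F_1+\Z F_2$ in $\NS(S)$. Then $i_n(\alpha)$ divides $2g$ for all $n\geq 1$.
\end{prop}
{\em Proof.} For a point $s\in S(k)$, the class $P=[\cO_S(\delta)]-[\cO_S]+g[\cO_s]\in K_0(S)$ has
Chern character $\delta$ in cohomology. Write $(x_1,\dots,x_n;c_0,\dots,c_n)$ for a point of
$X^n\times C^{n+1}$. For $1\leq j\leq n$ let $q_j$ be the map to $X\times S$ given by $(x_j;c_{j-1},c_j)$,
and let $q_0$ be the map to $S$ given by $(c_n,c_0)$. Let $f$ be the projection to $X^n$. Consider
$$Z_n=f_*\big(q_0^*P\cdot q_1^*Z\cdots q_n^*Z\big)\ \in\ K_0(X^n,\alpha^{\boxtimes n}).$$
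The rank of $Z_n$ is an Euler characteristic on the fibre of $f$ over $(x,\dots,x)$.
By the Riemann--Roch theorem it equals
$$\int_{C^{n+1}}\delta_{n,0}\cdot\ch(z)_{0,1}\cdots\ch(z)_{n-1,n}\cdot\td(C^{n+1}),$$
where the subscripts indicate the two factors from which a class is pulled back.

By assumption, $\ch(z)$ is the sum of $\delta$ and a class in $\HH^{\rm ev}(C)\otimes\HH^{\rm ev}(C)$.
The Todd class has even degree in each variable. A term can contribute to the integral only if it has
degree $2$ in each variable. Since $\delta_{n,0}$ has degree $1$ in $c_0$, such a term must involve the
summand $\delta_{0,1}$ of $\ch(z)_{0,1}$. This has degree $1$ in $c_1$, so the term must involve
$\delta_{1,2}$, and so on. The product of these classes already has top degree.
Using that $\delta$ is symmetric and idempotent, we find that the rank of $Z_n$ is
$$\int_{C^{n+1}}\delta_{n,0}\,\delta_{0,1}\cdots\delta_{n-1,n}=\int_S\delta\cdot\delta=-2g .$$
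The proposition now follows from Lemma \ref{rank}. $\Box$

\subsection{Line bundles on the generic curve}\label{generic}

It remains to find a class $\alpha$ of order $2g$ to which Proposition \ref{trace} applies.
Assume from now on that the Jacobian of $C$ has endomorphism ring $\Z$. Then
$$\NS(S)=\Z F_1\oplus\Z F_2\oplus\Z\delta .$$
Fix a multiple $N$ of $2g$ so large that
$$H=\delta+N(F_1+F_2)$$
is very ample and the smooth curves in $|H|$ have genus greater than $2g$.
The class of $H$ is primitive in $\NS(S)$, and
\begin{equation}\label{div}
H\cdot\NS(S)=2g\,\Z .
\end{equation}

Let $F$ be the function field of the projective space $|H|$, and let $\Ga$ be the generic member of $|H|$,
a smooth curve over $F$. Let $\cQ$ be the stack of line bundles on $\Ga$ with Euler characteristic $2g$.
It is a $\G_m$-gerbe over a connected component $Q$ of the Picard scheme of $\Ga$.
Let $\alpha_Q\in\Br(Q)$ be the class of this gerbe. A line bundle on $\cQ$ has {\em weight} $w$ if a scalar
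automorphism $t$ acts on it as $t^w$. We have $w\alpha_Q=0$ if and only if $\cQ$ carries a line
bundle of weight $w$.

In the rest of this subsection $k=\C$. Let $\Ga_b$ be a smooth member of $|H|$, let
$\Lambda=\HH_1(\Ga_b,\Z)$ with its unimodular intersection form $\langle\ ,\ \rangle$, and let $\Lambda_0$ be
the kernel of $\Lambda\to\HH_1(S,\Z)$. We use the following facts from Lefschetz theory
\cite[Ch.~1--3]{Voi03}. The map $\Lambda\to\HH_1(S,\Z)$ is surjective. The group $\Lambda_0$ is generated
by the vanishing cycles, which are conjugate up to sign under monodromy. The monodromy group is generated by
the transvections $x\mapsto x\pm\langle x,v\rangle v$ in the vanishing cycles $v$.
Our condition on the genus gives $\Lambda_0\neq 0$, so the vanishing cycles are non-zero.

\begin{lem}\label{deg}
The degree of any $\Gal(\ov F/F)$-invariant element of $\Pic(\Ga_{\ov F})$ is divisible by $2g$.
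\end{lem}
{\em Proof.} The universal curve $\mathcal C\subset|H|\times S$ is a projective bundle over $S$.
Its Picard group is generated by pullbacks from $S$ and from $|H|$, and it surjects onto $\Pic(\Ga)$.
So by (\ref{div}) all line bundles on $\Ga$ have degree divisible by $2g$. In view of the exact sequence
$$\Pic(\Ga)\lra\Pic(\Ga_{\ov F})^{\Gal(\ov F/F)}\lra\Br(F)\lra\Br(\Ga)$$
it is enough to show that the last map is injective.

A singular member of a general pencil in $|H|$ has a single node. The corresponding vanishing cycle is
non-zero in homology, so this curve is irreducible. Hence the fibre of $\mathcal C\to|H|$ over the generic
point of any prime divisor $W\subset|H|$ is geometrically integral. It defines a prime divisor $W'$ of
$\mathcal C$, of multiplicity $1$ over $W$, such that $\C(W)$ is algebraically closed in $\C(W')$.
Thus $\HH^1(\C(W),\Q/\Z)\to\HH^1(\C(W'),\Q/\Z)$ is injective. It follows that an element of the kernel of
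$\Br(F)\to\Br(\Ga)$ has zero residue along every $W$. It therefore lies in $\Br(|H|)=0$. $\Box$

\medskip

The next proposition is a variant of the theorem of Mestrano and Ramanan \cite{MR85} on Poincar\'e bundles
for families of curves. We give a proof because the Jacobian of $\Ga$ has a non-zero constant part.

\begin{prop}\label{order}
The class $\alpha_Q$ has order $2g$.
\end{prop}
{\em Proof.} Let $\cP$ be the tautological line bundle on $\cQ\times_F\Ga$. Its determinant of
cohomology $\mathcal D$ is a line bundle on $\cQ$ of weight $2g$. We must show that the weight of every
line bundle on $\cQ$ is divisible by $2g$.

We first recall the structure of $\Pic(\cQ_{\ov F})$, cf.\ \cite{BH10}.
For $p\in\Ga(\ov F)$ the restriction $\cP_p$ of $\cP$ to $\cQ_{\ov F}\times\{p\}$ has weight $1$. If
$\cL$ has weight $w$, then $\cL\otimes\cP_p^{-w}$ descends to $Q_{\ov F}$. Its class
$\cl(\cL)\in\NS(Q_{\ov F})$ does not depend on $p$, because $\Ga_{\ov F}$ is connected.
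By the autoduality of the Jacobian, the assignment $p\mapsto\cP_p$ induces an isomorphism
$\Pic^0(\Ga_{\ov F})\to\Pic^0(Q_{\ov F})$. So we have an exact sequence of Galois modules
\begin{equation}\label{pic}
0\lra\Pic(\Ga_{\ov F})\lra\Pic(\cQ_{\ov F})\stackrel{\cl}{\lra}\NS(Q_{\ov F})\lra 0,
\end{equation}
in which a divisor class of degree $w$ goes to a line bundle of weight $w$.
The class $-\cl(\mathcal D)$ is the principal polarisation.
The norm maps for the two projections $\Ga\to C_F$, followed by a translation, give a morphism
$\nu\colon Q\to\Alb(S)$. On the first homology groups of the fibres it induces the map $\Lambda\to\HH_1(S,\Z)$.

Now let $\cL$ be a line bundle of weight $w$ on $\cQ$. The class $\cl(\cL)$ is Galois-invariant,
so it defines a monodromy-invariant alternating form $E\colon\Lambda\times\Lambda\to\Z$ of type $(1,1)$.
Write $E(x,y)=\langle\phi x,y\rangle$, where $\phi\in\End(\Lambda)$. Then $\phi$ commutes with monodromy.
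Since $\phi$ commutes with the transvection in a vanishing cycle $v$, it preserves the line $\Q v$.
The eigenvalue is an integer $a$, and it is the same for all $v$ because the vanishing cycles are conjugate
up to sign. Thus $\phi$ acts on $\Lambda_0$ as multiplication by $a$.

It follows that $E-a\langle\ ,\ \rangle$ descends to an integral alternating form on
$\Lambda/\Lambda_0=\HH_1(S,\Z)$. This form has type $(1,1)$, so it is the class of a line bundle
$\mathcal M$ on $\Alb(S)$. For a suitable choice of sign, the line bundle
$$\cL\otimes\mathcal D^{\pm a}\otimes\nu^*\mathcal M^{-1}$$
on $\cQ$ is then in the kernel of $\cl$. Its weight is $w\pm 2ga$. By (\ref{pic}) it comes from a
Galois-invariant element of $\Pic(\Ga_{\ov F})$ of degree $w\pm 2ga$.
Lemma \ref{deg} shows that $2g$ divides $w$. $\Box$

\subsection{A projective model}

For each $g\geq 1$ there is a curve $C$ of genus $g$ over $\ov\Q$ whose Jacobian has endomorphism ring $\Z$.
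For $g=1$ take any elliptic curve without complex multiplication. For $g\geq 2$ take $y^2=f(x)$, where
$f\in\Q[x]$ has degree $2g+1$ and Galois group $S_{2g+1}$, see \cite{Zar00}.
We carry out the constructions of Section \ref{generic} for such a curve over $\ov\Q$.
Extending scalars to $\C$ shows that $\alpha_Q$ again has order $2g$.

\begin{prop}\label{model}
For every $g\geq 1$ there exist a smooth projective variety $X$ over $\ov\Q$ and a class $\alpha\in\Br(X)$
of order $2g$ such that $i_n(\alpha)$ divides $2g$ for all $n\geq 1$.
\end{prop}
{\em Proof.} Consider pure one-dimensional sheaves on $S$ with first Chern class $H\in\NS(S)$ and
Euler characteristic $2g$. We claim that for a suitable ample class $A$ every $A$-semistable sheaf of this
kind is stable. A strictly semistable sheaf has a subsheaf with first Chern class $H'$ and Euler
characteristic $\chi'$ such that both $H'$ and $H-H'$ are classes of non-zero effective divisors, and
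$$(\chi'H-2gH')\cdot A=0 .$$
This equation gives $0<\chi'<2g$. Effective divisors of bounded degree have only finitely many classes,
so $H'$ belongs to a finite set which does not depend on $A$. Since $H$ is primitive, none of the finitely
many classes $\chi'H-2gH'$ is zero. Any ample $A$ which is orthogonal to none of them has the required property.

The moduli space $M$ of these semistable sheaves is projective \cite[Thm.~4.3.4]{HL10}.
Since they are all stable, their moduli stack is a $\G_m$-gerbe over $M$. There is a universal sheaf on
$M\times S$, flat over $M$ and twisted by the class of this gerbe \cite[Prop.~3.3.2]{Cal00}.

A line bundle on a smooth connected curve in $S$ is stable for every polarisation. This gives a morphism
$Q\to M$, and the pullback of the gerbe to $Q$ is $\cQ$. By resolution of singularities there is a smooth
projective variety $X$ over $\ov\Q$ with function field $F(Q)$ such that the resulting rational map from $X$
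to $M$ is a morphism. Let $\alpha\in\Br(X)$ and $\cE$ be the pullbacks of the class of the gerbe and of the
twisted universal sheaf.

The classes $\alpha$ and $\alpha_Q$ have the same image in $\Br(F(Q))$, and both $\Br(X)$ and $\Br(Q)$
inject into this group. Hence $\alpha$ has order $2g$ by Proposition \ref{order}.
The class of $\cE$ in $K_0(X\times S,\alpha)$ restricts on each fibre to a class with first Chern class
$H=\delta+N(F_1+F_2)$. So $i_n(\alpha)$ divides $2g$ by Proposition \ref{trace}. $\Box$

\subsection{Surfaces}

\begin{lem}\label{cut}
Let $X$ be a smooth projective variety over $\ov\Q$ of dimension at least $2$. Then $X$ contains
a smooth projective surface $\Sigma$ such that $\Br(X)\to\Br(\Sigma)$ is injective.
\end{lem}
{\em Proof.} We can assume $\dim(X)\geq 3$. Let $Y\subset X$ be a smooth complete intersection of very ample
divisors with $\dim(Y)=3$. By the Lefschetz theorem, $X$ and $Y$ have the same Picard number.
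By the Noether--Lefschetz theorem \cite[Thm.~1]{RS09}, so does a very general complex member of a sufficiently
ample linear system on $Y$. A smooth projective family over $\ov\Q$ has a fibre over a $\ov\Q$-point with the
same Picard number as the geometric generic fibre \cite[Thm.~1.1]{MP12}. Hence this linear system has a smooth
member $\Sigma$, defined over $\ov\Q$, with the same Picard number as $X$.

By the Lefschetz theorem, $\HH^2(X(\C),\Z)\to\HH^2(\Sigma(\C),\Z)$ is injective with torsion-free cokernel.
It follows that $\NS(X)\to\NS(\Sigma)$ is an isomorphism. The same theorem says that
$\HH^2_{\rm \acute et}(X,\mu_r)\to\HH^2_{\rm \acute et}(\Sigma,\mu_r)$ is injective for every $r$.
The Kummer sequence identifies $\Br(X)[r]$ with the quotient of $\HH^2_{\rm \acute et}(X,\mu_r)$ by
$\NS(X)/r$, and similarly for $\Sigma$. So $\Br(X)[r]\to\Br(\Sigma)[r]$ is injective. $\Box$

\medskip

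\noindent{\em Proof of Theorem \ref{b}.} We first work over $\ov\Q$. If $m$ is even, take the class given by
Proposition \ref{model} for $g=m/2$. If $m$ is odd, take twice the class given by that proposition for $g=m$.
In the second case $i_n$ divides $2m$, and it is odd because the period and the index of a Brauer class have
the same prime factors. So in both cases we have a class of order $m$ on a smooth projective variety,
with $i_n$ dividing $m$ for all $n$.

Restrict this class to the surface given by Lemma \ref{cut}, and extend scalars to $k$.
By Lemmas \ref{rank} and \ref{basic}\,(iii) we obtain a smooth projective surface $X$ over $k$ and
$\alpha\in\Br(X)$ of order $m$ such that $i_n(\alpha)$ divides $m$ for all $n$.
As $m=\per(\alpha)$ divides $i_1(\alpha)$, which divides $i_n(\alpha)$, all these numbers equal $m$.
This proves (i).

Since $\alpha$ has finite order, every element of the subgroup in (ii) can be written as
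$$\alpha(x_1)+\dots+\alpha(x_n)=\alpha^{\boxtimes n}(x_1,\dots,x_n)$$
for some $x_1,\dots,x_n\in X(F)$. By Lemma \ref{rank} its index divides $i_n(\alpha)=m$. $\Box$

\medskip

\noindent{\em Proof of Corollary \ref{c}.} The first statement follows from Theorem \ref{a}, applied to a
smooth projective model of $K$. For the second, write the given group as $\Z/m_1\oplus\dots\oplus\Z/m_l$.
Let $(X_j,\alpha_j)$ be given by Theorem \ref{b} for $m=m_j$ over $\ov\Q$. By Lemma \ref{rank} the pullbacks
of the $\alpha_j$ to $X_1\times\dots\times X_l$ have bounded $i_n$. Restricting to the factors shows that they
generate a subgroup isomorphic to $\Z/m_1\oplus\dots\oplus\Z/m_l$. It remains to restrict them to the surface
given by Lemma \ref{cut} and to extend scalars to $k$. $\Box$

\begin{rem}{\rm
For $m>2$ the class $\alpha$ of Theorem \ref{b} over $\C$ is not the pullback of an invariant Brauer class
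under any morphism to an abelian variety, since invariant classes are killed by $2$ \cite[Thm.~1.1]{OSVZ22}.
In the construction above the role of the group law is played by composition of correspondences.}
\end{rem}

\end{document}
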